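# Steady solutions to the hydrodynamic equation and chaotic magnetization in a U(N) invariant superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional steady flows of a U(N) invariant superfluid at zero temperature are studied for every N and every non-zero mass current. Each eigenvalue of the magnetization matrix is shown to be proportional to the particle number density, and the problem separates into a central force motion and a generalized Euler top. The U(3) case is solved by elliptic functions. For general N, the number r of distinct eigenvalues decides whether the magnetization can be chaotic in space. If r ≤ 3, the number of distinguishable steady textures grows at most as a power of the sample length. If r ≥ 4, it grows exponentially whenever the spin gradient exceeds an explicit threshold, although the density remains uniform or periodic. Chaotic steady magnetization therefore occurs if and only if N ≥ 4.

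## 1. Introduction

Hydrodynamics describes a superfluid through its conserved densities and its superfluid velocity. When the interaction is U(N) invariant, the conserved densities include N² − 1 generalized spins. Such symmetries are realized in alkaline-earth-like atomic gases [1], where the number of components can be tuned [2]. The corresponding hydrodynamic equation was derived by Zhang and Zhang [3].

Pang and Zhang [4] obtained its one-dimensional steady solution for N = 2. They mapped the magnetization onto a particle in a central force field, and found that a mass current usually makes it incommensurate. They left the extension to U(3) open.

For larger N we shall meet the motion of a charged particle on an adjoint orbit of SU(N). Bolsinov and Jovanović [5] proved that this motion is integrable for the normal and sectional metrics, and Bykov and Kuzovchikov [6] gave explicit trajectories for special metrics. Bernatska and Holod [7] constructed an integrable SU(3) magnet with a modified gradient energy. In the superfluid the metric cannot be chosen, because the spin current fixes it.

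In this paper we treat all N. For U(3), the generic magnetization is quasi-periodic, with at most four basic wave numbers. For any N, chaos is impossible if the magnetization matrix has at most three distinct eigenvalues. With four or more, chaotic solutions exist for every choice of the eigenvalues and every non-zero mass current. The proof does not assume that the equation is close to an integrable one.

## 2. Hydrodynamic equation for a one-dimensional U(N) invariant superflow

Let $T^a$ be the SU(N) generators, with $[T^a,T^b]=if_{abc}T^c$ and $\mathrm{tr}\,T^aT^b=\delta_{ab}/2$. We collect the spin densities $n^a$ in the traceless Hermitian matrix $M=n^aT^a$ and write $|M|^2=2\,\mathrm{tr}M^2=n^an^a$. At zero temperature, a flow along $x$ obeys [3,4]

$$
\begin{aligned}
&\partial_tn+\partial_x(nv_s)=0,\qquad \partial_t(mnv_s)+\partial_x(p+mnv_s^2)=0,\\
&\partial_tM+\partial_x\big(i\alpha[M,\partial_xM]+Mv_s\big)=0 .
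\end{aligned}\tag{1}
$$

Here $n$ is the particle number density, $v_s$ the superfluid velocity, $m$ the particle mass and $\alpha>0$ the spin stiffness. We use the pressure of Ref. [4],

$$
p=\tfrac12g_0n^2+\tfrac12g_2|M|^2+\tfrac12\alpha|\partial_xM|^2,\tag{2}
$$

where $g_0,g_2$ are interaction constants. In a steady state the three fluxes

$$
J_0=nv_s,\qquad p_0=p+\frac{mJ_0^2}{n},\qquad C=i\alpha[M,\partial_xM]+\frac{J_0M}{n}\tag{3}
$$

are constant. We consider smooth solutions with $n>0$, $M\not\equiv0$ and $J_0\neq0$. For $J_0=0$ the steady problem is underdetermined, since every diagonal $M(x)$ has $C=0$.

## 3. One-dimensional steady solutions at zero temperature

Introduce the spin per particle $u=M/n$, which we call the texture, and a variable $\tau$ with $d\tau=dx/(\alpha n^2)$. A dot denotes $d/d\tau$. The density drops out of the spin equation:

$$
C=i[u,\dot u]+J_0u .\tag{4}
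$$

This gives $\mathrm{tr}[u^k(C-J_0u)]=0$ for all $k\ge1$. Differentiating and using Eq. (4) again, we get

$$
J_0\,\mathrm{tr}(u^k\dot u)=i\sum_{a+b=k-1}\mathrm{tr}\big(u^a\dot u\,u^{b+1}\dot u-u^{a+1}\dot u\,u^b\dot u\big)=0,\tag{5}
$$

where the terms cancel under $a\leftrightarrow b$. Thus all $\mathrm{tr}\,u^k$ are constant, and *every eigenvalue of $M$ is proportional to $n$*. The case $k=1$ is the relation $|M|=Dn$ of Ref. [4], with $D=|u|$.

Write $u=U\Lambda U^\dagger$, where $U$ is unitary and the constant diagonal matrix $\Lambda$ has $r$ distinct eigenvalues $\lambda_i$. Matrices are divided into blocks accordingly. The frame can be chosen so that $\Omega=-iU^\dagger\dot U$ has zero diagonal blocks. For $B=U^\dagger CU$, Eq. (4) reads $B=J_0\Lambda+[\Lambda,[\Lambda,\Omega]]$, that is,

$$
B_{ii}=b_i\equiv J_0\lambda_i,\qquad \Omega_{ij}=\omega_{ij}B_{ij},\qquad \omega_{ij}=(\lambda_i-\lambda_j)^{-2}\quad(i\ne j).\tag{6}
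$$

Since $C$ is constant,

$$
i\dot B=[\Omega,B],\qquad \dot U=iU\Omega .\tag{7}
$$

These are the equations of a generalized Euler top. They conserve the diagonal blocks of $B$, its spectrum, and

$$
H=\tfrac12\mathrm{tr}(\Omega B)=\tfrac14|\dot u|^2=\tfrac14\alpha^2n^4|\partial_xu|^2 .\tag{8}
$$

Conversely, every solution of Eqs. (6) and (7) has constant $UBU^\dagger$ and solves Eq. (4).

By Eq. (8), $|\partial_xM|^2=D^2(\partial_xn)^2+4H/(\alpha^2n^2)$. The momentum flux therefore gives

$$
\frac{p_0}{\alpha D^2}=\frac12(\partial_xn)^2+\frac{\beta}{2n^2}+\frac\gamma n+\frac\delta2n^2,\tag{9}
$$

$$
\beta=\frac{4H}{\alpha^2D^2},\qquad\gamma=\frac{mJ_0^2}{\alpha D^2},\qquad\delta=\frac{g_0+g_2D^2}{\alpha D^2}.
$$

So the radial equation of Ref. [4] holds for all N, and the texture enters it only through $D$ and $H$. As in Ref. [4], we take $\delta>0$. The potential is then strictly convex and diverges at $n=0$ and $n=\infty$. Hence $n(x)$ is constant or periodic, and $\tau(x)$ is a linear function plus a periodic one. Every constant density occurs for a suitable $p_0$.

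We can now state the main result. Fix $J_0\neq0$, $\Lambda$, $H>0$ and a solution $n(x)$ of Eq. (9). Let $\mathcal N(\ell,\varepsilon)$ be the largest number of steady textures with these data such that any two differ by more than $\varepsilon$ somewhere in $0\le x\le\ell$.

**(A)** *If $r\le3$, then $\mathcal N(\ell,\varepsilon)=O(\ell^{9N^2})$ as $\ell\to\infty$, for every $H$ and every $\varepsilon>0$.*

If $r\ge4$, select four distinct eigenvalues. Eqs. (6) and (7) are unchanged by $(\Lambda,J_0)\to(-\Lambda,-J_0)$, so we may assume that the last of their three gaps does not exceed the first. We can then label them so that

$$
\lambda_1<\lambda_0<\lambda_2<\lambda_3,\qquad c\equiv\lambda_3-\lambda_2<d\equiv\lambda_2-\lambda_1 .\tag{10}
$$

**(B)** *If $r\ge4$ and*

$$
H>H_*\equiv\frac{J_0^2\,(c^2+cd+d^2)^2}{4c(c+d)(c+2d)(d-c)},\tag{11}
$$

*then the top, taken modulo diagonal phase rotations, contains a Smale horseshoe. There are $h,\varepsilon>0$ such that $\mathcal N(\ell,\varepsilon)\ge e^{h\ell}$ for all large $\ell$. The textures counted can all be chosen with the same spin current $C$.*

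For example, four eigenvalues with unit spacing give $H_*=49J_0^2/60$. We first give the explicit solutions and then prove (A) and (B).

### 3.1. $r=2$ or $N=3$ (explicit solutions)

For $r=2$ we have $\Omega=\omega_{12}(B-J_0\Lambda)$. Hence $\dot u=i\omega_{12}[C,u]$ and

$$
M(x)=n(x)\,e^{i\omega_{12}C\tau(x)}\,u(0)\,e^{-i\omega_{12}C\tau(x)} .\tag{12}
$$

For $N=2$, $\omega_{12}=D^{-2}$, and this is the motion on a cone found in Ref. [4].

Whenever $r\le3$, there are real numbers $a_i$ with

$$
\omega_{ij}=a_i+a_j\qquad(i\neq j).\tag{13}
$$

For $N=r=3$, Eq. (7) is the three-wave system of nonlinear optics, and we use its classical reduction [8]. Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. Put $I_l=|B_{ij}|^2$ and $Z=B_{12}B_{23}B_{31}$. Eq. (7) gives $\dot I_l=-2(a_i-a_j)\,\mathrm{Im}Z$. Define $s$ by $\dot s=-2\,\mathrm{Im}Z$ and $s(0)=0$. Using $\det B=\det C$, we obtain

$$
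I_l=I_l(0)+(a_i-a_j)s,\qquad 2X\equiv2\,\mathrm{Re}Z=\det C-b_1b_2b_3+\sum_lb_lI_l,
$$

$$
\dot s^2=4(I_1I_2I_3-X^2)\equiv P_3s^3+P_2s^2+P_1s+P_0 .\tag{14}
$$

The non-constant solutions are $s=[4\wp(\tau-\tau_0)-P_2/3]/P_3$, where $\wp$ is the Weierstrass function of this cubic and $\tau_0$ is complex. They are periodic except on separatrices. For equally spaced eigenvalues, $P_3=0$ and $s$ is trigonometric.

To recover the magnetization, take the generic case $C=\mathrm{diag}(C_1,C_2,C_3)$ with distinct entries. The matrix with entries $\overline{U_{ki}}U_{kj}$ is the $k$th spectral projector of $B$. It equals $\mathrm{adj}(C_k-B)/\prod_{k'\ne k}(C_k-C_{k'})$, where adj is the adjugate. Together with $\dot U=iU\Omega$, this gives

$$
\begin{aligned}
|U_{ki}|^2&=\frac{(C_k-b_j)(C_k-b_l)-I_i}{\prod_{k'\ne k}(C_k-C_{k'})},\\
\frac{d\arg U_{ki}}{d\tau}&=\frac{\omega_{ij}[(C_k-b_l)I_l+X]+\omega_{il}[(C_k-b_j)I_j+X]}{(C_k-b_j)(C_k-b_l)-I_i}
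\end{aligned}\tag{15}
$$

wherever $U_{ki}\neq0$. The phases are elliptic integrals, and $M=nU\Lambda U^\dagger$.

When $Z\neq0$, the numbers $I_l$ and $Z$ determine $B$ up to diagonal phases. If $s$ is non-constant with period $\tau_s$, uniqueness for Eq. (7) therefore gives $u(\tau+\tau_s)=Su(\tau)S^\dagger$, where $S$ is unitary and commutes with $C$. The diagonal matrix $S$ contains two precession angles. Thus $M(x)$ is quasi-periodic with at most four basic wave numbers: one from $n$, one from $s$ and two from $S$.

### 3.2. $r\le3$ (no chaotic magnetization)

Analytic Liouville integrability has recently been shown to imply zero topological entropy [9]. Statement (A) is a stronger, polynomial bound, and we prove it directly, including all singular solutions. We use Manakov's Lax pair [10] and the factorization method [11] to approximate $u(\tau)$ by a rational function of the initial data of low degree.

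Let $A$ equal $a_i$ on the $i$th block. Replacing $U$ by $Ue^{2iJ_0A\Lambda\tau}$ leaves $u$ unchanged and, by Eq. (13), replaces $\Omega$ in Eq. (7) by $AB+BA$. Then for every complex $z$,

$$
i\frac{d}{d\tau}(zA+B)=[zA^2+AB+BA,\;zA+B].\tag{16}
$$

Let $U_0,B_0$ be the initial data, which form a bounded set at fixed $H$. Define

$$
i\dot\Psi=(zA^2+AB+BA)\Psi,\quad\Psi|_{\tau=0}=1,\qquad G=e^{i\tau(zA+B_0)^2/z},\qquad Y=\Psi G .
$$

The matrix $\Psi$ is entire in $z$, and $U=U_0\Psi^\dagger|_{z=0}$. Since $zA+B=\Psi(zA+B_0)\Psi^{-1}$, we have $i\dot Y=-B^2Y/z$. Hence $Y^{\pm1}$ are power series in $1/z$ with constant term 1.

Let $[\;]_+$ retain the non-negative powers of $z$, and let $\|\cdot\|$ be the normalized $L^2$ norm on $|z|=1$. For a matrix power series $\Phi(z)$, put $\mathcal G\Phi=[\Phi G]_+$. From $G=\Psi^{-1}Y$ we get

$$
\mathcal G\Psi=1,\qquad \Phi=[(\mathcal G\Phi)Y^{-1}]_+\Psi .\tag{17}
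$$

Let $0\le\tau\le T$, with $T\ge1$. By Gronwall's inequality, the norms of $\Psi$, $Y^{-1}$ and $G$ on $1\le|z|\le2$ are at most $e^{\kappa T}$, with $\kappa$ independent of the initial data. We choose $\kappa$ so that the bound on $G$ also holds when $B_0$ is multiplied by a complex number of modulus at most 2. Eq. (17) gives $\|\Phi\|\le e^{2\kappa T}\|\mathcal G\Phi\|$.

Let $G_k$ be the Taylor polynomial of $G$ of degree $k$ in $B_0$, and $\Psi_k$ that of $\Psi$ in $z$. By Cauchy's estimate, both have error at most $2^{-k}e^{\kappa T}$ on $|z|=1$. Put $\mathcal G_k\Phi=[\Phi G_k]_+$. If $2^{-k}e^{3\kappa T}\le1/2$, then

$$
\|\Phi\|\le2e^{2\kappa T}\|\mathcal G_k\Phi\|,\qquad\|\mathcal G_k\Psi_k-1\|=O(2^{-k}e^{2\kappa T}).\tag{18}
$$

Hence there is a unique polynomial $\Phi_k(z)$ of degree at most $k$ that minimizes $\|\mathcal G_k\Phi_k-1\|$, and it satisfies

$$
\|\Phi_k-\Psi\|=O(2^{-k}e^{4\kappa T}).\tag{19}
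$$

The same bound holds for the values at $z=0$.

The minimizer solves $(k+1)N^2$ linear equations with positive determinant. Their coefficients are polynomials of degree at most $2k$ in the real coordinates of $B_0$. By Cramer's rule, $\Phi_k(0)$ is a rational function of $B_0$ of degree $O(k^2)$.

Now take $k$ to be a sufficiently large multiple of $T$. For each $\tau\le T$, the texture $u(\tau)$ is approximated uniformly, to any fixed accuracy, by a rational function of degree $O(T^2)$ in the $3N^2$ real coordinates of $(U_0,B_0)$.

Since $|\dot u|^2=4H$, it suffices to sample $u$ at $O(T)$ values of $\tau$. At each of them, compare the coordinates of the approximant with a finite grid whose mesh is much smaller than $\varepsilon$. Clearing denominators gives $O(T)$ polynomials of degree $O(T^2)$. Two textures that give all these polynomials the same signs differ by less than $\varepsilon$ throughout $[0,T]$. For a given finite family of textures, a shift of the grid avoids zeros.

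Warren's theorem [12] states that $n_1\ge n_3$ real polynomials of degree at most $n_2$ in $n_3$ variables have at most $(4en_1n_2/n_3)^{n_3}$ patterns of non-zero signs. Here this number is $O(T^{9N^2})$. Since $T$ is comparable to $\ell$, statement (A) follows.

### 3.3. $r\ge4$ (chaotic magnetization)

We construct a transverse homoclinic orbit from the scattering of small oscillations by a homoclinic loop. This idea is due to Lerman [13] and Grotta Ragazzo [14], and Ref. [15] treats a near-integrable version with three degrees of freedom. The use of branching in complex time goes back to Ziglin [16]; see Veselov [17] for the integrability of SO(4) tops. The task here is to prove transversality for all the parameters in (B).

**The homoclinic loop.** Choose one basis vector for each eigenvalue in Eq. (10). The matrices $B$ that equal $J_0\Lambda$ outside the corresponding $4\times4$ submatrix form an invariant set. We work with this submatrix, whose six complex off-diagonal entries are the variables. The flow commutes with the three-dimensional torus $\mathbb T$ of diagonal phase rotations. Put

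$$
\mu_1=\frac1{d^2}-\frac1{(c+d)^2},\quad\mu_2=\frac1{c^2}-\frac1{d^2},\quad\mu=\mu_1+\mu_2,\quad w_i=\frac1{(\lambda_0-\lambda_i)^2}-\frac1{d^2},
$$

$$
\beta_i=\mu_i(b_3-b_i),\qquad\Delta=\frac{\beta_1+\beta_2}2=\frac{J_0(c^2+cd+d^2)}{2cd(c+d)} .\tag{20}
$$

By Eq. (10), $\mu_1,\mu_2,w_1,w_2>0$. We replace $\Omega$ by

$$
\tilde\Omega=\Omega-d^{-2}(B-J_0\Lambda)+\tfrac12(\beta_2-\beta_1)E_{33},
$$

where $E_{33}$ projects on index 3. This changes the flow only by a steady rotation in $\mathbb T$.

Write $y=(B_{10},B_{20},B_{30})^T$ and $\xi=(B_{13},B_{23})^T$. A hat will denote the block with indices $1,2,3$, and $P$ the block of $B$ with indices $1,2$. On the invariant space $y=0$,

$$
\begin{aligned}
i\dot B_{12}&=-\mu B_{13}\overline{B_{23}},\\
i\dot B_{13}&=-\Delta B_{13}-\mu_2B_{12}B_{23},\\
i\dot B_{23}&=\Delta B_{23}+\mu_1\overline{B_{12}}B_{13}.
\end{aligned}\tag{21}
$$

There is a circle of equilibria $\xi=y=0$, $|B_{12}|^2=d^2H$. The exponents in the $\xi$ directions are $\pm\sigma$, each of real multiplicity two, where

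$$
\sigma^2=\mu_1\mu_2d^2H-\Delta^2 .
$$

Condition (11) is exactly $\sigma^2>0$. Substitution shows that Eq. (21) has the solution

$$
B_{12}=\frac{-\Delta+i\sigma\tanh\sigma\tau}{\sqrt{\mu_1\mu_2}},\qquad B_{13}=\frac{\sigma\,\mathrm{sech}\,\sigma\tau}{\sqrt{\mu_1\mu}},\qquad B_{23}=\frac{\sigma\,\mathrm{sech}\,\sigma\tau}{\sqrt{\mu_2\mu}} .\tag{22}
$$

Modulo $\mathbb T$, this is a homoclinic loop. Along it, small $y$ obeys

$$
i\dot y=L(\tau)y,\qquad L=\hat{\tilde\Omega}+(b_0-\hat B)W,\qquad W=\mathrm{diag}(w_1,w_2,w_3).\tag{23}
$$

On the circle of equilibria, $L$ splits into the block $(b_0-P)W'$, with $W'=\mathrm{diag}(w_1,w_2)>0$, and a real number $\nu_3$. The block is self-adjoint for the inner product defined by $W'$. Moreover,

$$
\begin{aligned}
\det(P-b_0)&=(b_1-b_0)(b_2-b_0)-d^2H<0,\\
\det(P-b_3)&=(\beta_1\beta_2-\Delta^2-\sigma^2)/(\mu_1\mu_2)<0 .
\end{aligned}\tag{24}
$$

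The block therefore has real eigenvalues $\nu_1,\nu_2$ of opposite signs. Let $e_1,e_2$ be $W'$-orthonormal eigenvectors, put $e_3=(0,0,1)^T$, and expand $y=\sum_j\zeta_je_j$.

Besides $H$, the full system conserves $F=(F_1,F_2,F_3)$, where

$$
\begin{aligned}
F_1&=-\mu_1|B_{13}|^2+\mu_2|B_{23}|^2+y^\dagger Wy,\qquad F_2=\det(B-b_3),\\
F_3&=\det(B-b_0)=-y^\dagger\mathrm{adj}(\hat B-b_0)\,y .
\end{aligned}\tag{25}
$$

Indeed, $F_1=H-\mathrm{tr}B^2/(2d^2)+\mathrm{const}$. All three vanish on the loop. At an equilibrium, their quadratic parts in $y$ are

$$
\begin{aligned}
Q_1&=|\zeta_1|^2+|\zeta_2|^2+w_3|\zeta_3|^2,\qquad Q_2=-\det(P-b_3)\,|\zeta_3|^2,\\
Q_3&=\det(P-b_0)\Big[(b_3-b_0)\Big(\frac{|\zeta_1|^2}{\nu_1}+\frac{|\zeta_2|^2}{\nu_2}\Big)-|\zeta_3|^2\Big].
\end{aligned}\tag{26}
$$

Because $J_0\ne0$, we have $b_3\ne b_0$. By Eq. (24) and $\nu_1\neq\nu_2$, the linear map from $(|\zeta_1|^2,|\zeta_2|^2,|\zeta_3|^2)$ to $Q=(Q_1,Q_2,Q_3)$ is invertible. Also, $Q_3$ is a non-degenerate Hermitian form.

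**Every mode is scattered.** Let $\varphi_j$ be the solution of Eq. (23) that is asymptotic to $e^{-i\nu_j\tau}e_j$ as $\tau\to+\infty$. Since $L(-\tau)=\overline{L(\tau)}$, the function $\psi_j(\tau)=\overline{\varphi_j(-\tau)}$ is the corresponding solution for $\tau\to-\infty$. We claim that *no $\varphi_j(0)$ is a multiple of a real vector*. Equivalently, $\varphi_j$ is never proportional to $\psi_j$.

In the complex $\tau$ plane, $L$ has simple poles at $i\pi(k+\frac12)/\sigma$, $k\in\mathbb Z$. It satisfies $L(\tau+i\pi/\sigma)=RL(\tau)R$, with $R=\mathrm{diag}(1,1,-1)$. At each pole the residue of $-iL$ is $K$ or $RKR$, where

$$
K=\begin{pmatrix}0&-\dfrac{w_2}{\sqrt{\mu_1\mu_2}}&\dfrac{w_3+\mu_1}{\sqrt{\mu_1\mu}}\\[2ex]
\dfrac{w_1}{\sqrt{\mu_1\mu_2}}&0&\dfrac{w_3-\mu_2}{\sqrt{\mu_2\mu}}\\[2ex]
\dfrac{w_1+\mu_1}{\sqrt{\mu_1\mu}}&\dfrac{w_2-\mu_2}{\sqrt{\mu_2\mu}}&0\end{pmatrix}.
$$

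Expanding the determinant gives

$$
\begin{aligned}
\det(\rho-K)&=(\rho-1)(\rho^2+\rho-\eta),\\
\mu_1\mu_2\mu\,\eta&=\mu_1\mu_2(w_1-w_2)+w_3(\mu_2w_1+\mu_1w_2)-\mu w_1w_2 .
\end{aligned}\tag{27}
$$

Regard the last expression as a rational function of $\lambda_0$. The coefficient of $w_i$ vanishes at $\lambda_0=\lambda_i$, so its three poles are at most simple. It vanishes when $w_1=w_2=w_3$, so it is $O(\lambda_0^{-3})$ at infinity. Its residue at $\lambda_3$ then determines it:

$$
\mu_1\mu_2\mu\,\eta=-\frac{2c(c+d)\,[\mu_1c^{-3}+\mu_2(c+d)^{-3}]}{(\lambda_0-\lambda_1)(\lambda_0-\lambda_2)(\lambda_0-\lambda_3)}<0 .\tag{28}
$$

The sign follows from Eq. (10). Since $\rho^2+\rho\ge0$ for integers $\rho$, the only integer eigenvalue of $K$ is 1.

For $\mathrm{Re}\,\tau>0$, $L$ is holomorphic in $z=e^{-\sigma\tau}$ on $|z|<1$. The $\nu_j$ are real, so the Frobenius recursion has no resonance. Hence $e^{i\nu_j\tau}\varphi_j$ is a convergent power series in $z$, uniquely fixed by its constant term $e_j$. Since $Re_j=\pm e_j$, uniqueness shows that $f=e^{i\nu_j\tau}\varphi_j$ satisfies

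$$
f(\tau+i\pi/\sigma)=\pm Rf(\tau).\tag{29}
$$

The function $e^{i\nu_j\tau}\psi_j$ satisfies the same relation, with the same sign, for $\mathrm{Re}\,\tau<0$.

Suppose that $\varphi_j$ is a multiple of $\psi_j$. After rescaling, the two half-plane functions match across the gap between the poles $\pm i\pi/(2\sigma)$. By Eq. (29) they match across every gap, so $f$ is single valued.

At a regular singular point, a single-valued solution is meromorphic, and its order is an eigenvalue of the residue. By Eq. (28) this order is 1. Thus $f$ is entire and vanishes at the poles of $L$. It also has period $2\pi i/\sigma$ and is bounded as $\mathrm{Re}\,\tau\to\pm\infty$. Liouville's theorem gives $f=0$, a contradiction. This proves the claim.

**Transversality in the linear problem.** From now on, define the linear forms $\zeta_j(y)$ by $y=\sum_j\zeta_j(y)\varphi_j(0)$. The solution of Eq. (23) with initial value $y$ has amplitudes $|\zeta_j(y)|$ at $+\infty$ and $|\zeta_j(\bar y)|$ at $-\infty$. Conservation of $F_3$ gives

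$$
Q_3(\zeta(y))=-y^\dagger\mathrm{adj}(\hat B(0)-b_0)\,y=Q_3(\zeta(\bar y)).\tag{30}
$$

The matrix in the middle is real and non-singular, and the vectors $\varphi_j(0)$ are orthogonal with respect to it. Thus $\zeta_j(y)$ is proportional to $\varphi_j(0)^\dagger\mathrm{adj}(\hat B(0)-b_0)y$. By the claim, no $\zeta_j$ is a multiple of a real form.

It follows that each $q_j=|\zeta_j|^2$, restricted to $\mathbb R^3$, is a non-negative quadratic form whose kernel is a line $k_j$. These lines do not all coincide, because the $\zeta_j$ are independent. For the rest of this step, number them so that $k_1\ne k_2$.

We show that the Jacobian of $(q_1,q_2,q_3)$ is not identically zero. For small $t>0$, the form $q_1-tq_2$ has signature $(2,1)$. On its null cone, away from the origin, $q_2>0$ and $dq_1,dq_2$ are independent. If the Jacobian vanished identically, $q_3$ would be constant on the two opposite closed curves $\{q_1=t,\ q_2=1\}$. By homogeneity, $q_3-\mathrm{const}\cdot q_2$ would vanish on the cone, and would be a multiple of $q_1-tq_2$.

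This would give $q_3=\kappa_1q_1+\kappa_2q_2$. Evaluation on $k_2$ and $k_1$ shows that $\kappa_1,\kappa_2\ge0$. They are not both positive, since $q_3$ has a kernel. So, say, $q_3\propto q_1$, and independence forces $\zeta_3$ to be a multiple of the conjugate form of $\zeta_1$. Their common kernel $\mathbb C\varphi_2(0)$ is then invariant under conjugation, contrary to the claim.

We can therefore choose a real vector $y_*\notin k_1+k_2$ at which the Jacobian is non-zero. In particular, all $\zeta_j(y_*)\ne0$. Put $Q^*=Q(\zeta(y_*))$. The two three-dimensional tori

$$
\mathcal T^+=\{y:Q(\zeta(y))=Q^*\},\qquad\mathcal T^-=\{y:Q(\zeta(\bar y))=Q^*\}\tag{31}
$$

pass through $y_*$. By Eq. (30), both lie in the hypersurface $Q_3(\zeta(y))=Q_3^*$, which is smooth and five-dimensional near $y_*$.

A vector $v+iv'$, with $v,v'$ real, is tangent to both tori exactly when

$$
\mathrm{Re}\frac{\zeta_j(v)}{\zeta_j(y_*)}=0,\qquad\mathrm{Im}\frac{\zeta_j(v')}{\zeta_j(y_*)}=0\qquad(j=1,2,3).\tag{32}
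$$

The first conditions say that $dq_j(v)=0$, so $v=0$. The second give $v'\in(\mathbb Ry_*+k_1)\cap(\mathbb Ry_*+k_2)=\mathbb Ry_*$. The tangent spaces thus span $3+3-1=5$ dimensions, and *the two tori meet transversally in the hypersurface*.

**The nonlinear problem.** Near the circle of equilibria, fix $H$ and use one phase rotation to make $B_{12}$ positive. This leaves a smooth system for $(\xi,y)$ with a two-torus of symmetries. Its linearization has two stable, two unstable and six centre directions.

We use the centre manifold theorem in the following form [18,19]. There are local $C^4$ centre, centre-stable and centre-unstable manifolds $\mathcal W^c,\mathcal W^+,\mathcal W^-$, tangent to the corresponding linear spaces and invariant under the symmetries. The manifold $\mathcal W^\pm$ contains the orbits that stay near the equilibrium as $\tau\to\pm\infty$. It is continuously fibred over $\mathcal W^c$ by strong stable or strong unstable manifolds, respectively.

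On $\mathcal W^c$ we have $\xi=O(|y|^2)$ and $F=Q+O(|y|^3)$. Hence $|F|$ is comparable to $|y|^2$, and small orbits in $\mathcal W^c$ remain small for all $\tau$. It follows that $F$ is constant on their fibres.

For small $\theta>0$, the set $\mathcal W^c\cap\{F=\theta^2Q^*\}$ is an invariant three-torus on which all three mode amplitudes are non-zero. The remaining symmetries act freely on it. Its quotient is a circle, parametrized by the relative phase of modes 1 and 2, which advances at the rate $\nu_2-\nu_1+o(1)\neq0$.

This circle is a periodic orbit $\Gamma_\theta$ in the level set of $(H,F)$ modulo $\mathbb T$, which has dimension $12-4-3=5$. The two-dimensional stable and unstable fibres account for all four transverse directions, so $\Gamma_\theta$ is hyperbolic. Near the loop, the sets $\mathcal W^\pm\cap\{F=\theta^2Q^*\}$ represent pieces of its stable and unstable manifolds.

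Now restore the phase of $B_{12}$ and carry $\mathcal W^\pm$ along the loop to $\tau=0$. There we use the section $\Sigma$ on which $\hat B$ is real. It is transverse to the three directions given by the flow and by the phase rotations of indices 1 and 2.

The functions $(H,F_1,F_2,y)$ are local coordinates on $\Sigma$. To see this, note that for $y=0$,

$$
F_2=(b_0-b_3)\big[2B_{12}B_{13}B_{23}+(b_3-b_2)B_{13}^2+(b_3-b_1)B_{23}^2\big].
$$

At the loop, $dF_1=0$ forces the variation of $(B_{13},B_{23})$ to be proportional to $(B_{13},B_{23})$. Then $dF_2=0$ and $F_2=0$ give $dB_{12}=0$. Finally, $dH=0$ makes the variation vanish.

The symmetry $y\to-y$ fixes the loop and preserves $\mathcal W^\pm$. Along the loop, the tangent space of $\mathcal W^\pm$ splits into an even and an odd part. By continuity from $\tau=\pm\infty$, their dimensions are three and six. The even part is spanned by the flow and the phase rotations, and the odd part is the whole $y$ space. Hence $\mathcal W^\pm\cap\Sigma$ is locally a graph over $y$. Let $F^\pm(y)$ be the value of $F$ on it.

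On $\mathcal W^\pm$, the function $F$ is even in $y$ and vanishes at $y=0$. Its quadratic part in $y$ is therefore conserved by Eq. (23), and can be evaluated at $\tau=\pm\infty$. As $\theta\to0$, this gives

$$
\theta^{-2}F^+(\theta y)\to Q(\zeta(y)),\qquad\theta^{-2}F^-(\theta y)\to Q(\zeta(\bar y))\tag{33}
$$

in the $C^1$ sense near $y_*$.

In $\Sigma$, fix $H$, $F_1=\theta^2Q_1^*$ and $F_2=\theta^2Q_2^*$, and rescale $y$ by $\theta$. By Eqs. (25) and (30), the hypersurface $F_3=\theta^2Q_3^*$ converges in $C^1$ to $Q_3(\zeta(y))=Q_3^*$. By Eq. (33), the stable and unstable manifolds inside it converge in $C^1$ to $\mathcal T^+$ and $\mathcal T^-$. Transverse intersections persist under such perturbations. Dividing by the last phase rotation, which acts freely because $y\ne0$, we conclude that *$\Gamma_\theta$ has a transverse homoclinic orbit for every sufficiently small $\theta>0$*.

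By the Smale–Birkhoff theorem [20], a transverse homoclinic orbit of a hyperbolic periodic orbit yields a compact invariant set on which a return map is conjugate to the full shift on two symbols. The number of separated orbits modulo $\mathbb T$ on $0\le\tau\le T$ thus grows exponentially with $T$.

It remains to return to the magnetization. The values of $H$ and $F_1$ fix $\mathrm{tr}B^2$. Together with $\mathrm{tr}B$ and the two determinants $F_2,F_3$, they fix the characteristic polynomial of $B$. We can therefore choose $U(0)$, acting on the four selected indices, so that all these orbits have the same $C=UBU^\dagger$.

For fixed $C$, the class of $B=U^\dagger CU$ modulo $\mathbb T$ is a uniformly continuous function of $u$. Separated orbits thus give separated textures. By Eq. (9), all of them are compatible with the same $n(x)$ and $p_0$. Since $T$ is comparable to $\ell$, statement (B) follows.

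## 4. Conclusions

For every N and every non-zero mass current, the steady flow of a U(N) invariant superfluid separates into a radial motion for the density and an Euler top for the spin per particle. The U(2) solution of Pang and Zhang is the simplest case with two eigenvalues. Their U(3) problem is solved by elliptic functions.

With at most three distinct eigenvalues, the number of steady textures grows at most polynomially with the length. With four or more and $H>H_*$, exponentially many textures share the same density profile, mass current, momentum flux and spin current. Hence U(4) is the smallest of these symmetries that allows chaotic steady magnetization. The pressure was used only in Eq. (9), so the results for the top hold for any equation of state.

We have not determined whether chaos also occurs for $r\ge4$ and $0<H\le H_*$. The stability of these steady states under time-dependent perturbations also remains open.
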